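\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{lmm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{varthm}{Theorem}
\renewcommand{\thevarthm}{\Alph{varthm}}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{qst}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\reg}[1]{\Gamma_{\mathrm{reg}}(#1)}
\newcommand{\size}[1]{|#1|_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
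\DeclareMathOperator{\diag}{diag}

\title{The division theorem for line bundles on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex semi-simple group, $L$ a line bundle on a flag variety $G/P$, and $U$ the space of sections of $L$ that are transversal to the zero section. One says that the division theorem holds if the orbit maps $G\to U$ are surjective in rational cohomology. We prove that if $G$ acts on $G/P$ with finite kernel, then it holds for the $d$-th power of every ample line bundle and every $d\geq 3$. This extends the theorem of Peters and Steenbrink from projective spaces to all flag varieties, with the same optimal bound on $d$.

We also prove that for simple $G$ the division theorem fails for only finitely many line bundles, and that for all other $G$ it fails for infinitely many. This settles the genericity conjectures of Gorinov and Konovalov. Their remaining conjecture, on the primes that occur as orders of automorphisms, turns out to be false.
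\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected complex semi-simple group, $P\subset G$ a parabolic subgroup, and $L$ an equivariant line bundle over $X=G/P$. We write $U=\reg{X,L}$ for the space of {\it regular} sections of $L$, i.e.\ those that meet the zero section transversally. Both $G$ and $\widetilde G=\Co^*\times G$ act on $U$, the factor $\Co^*$ acting by scalars. Let $H$ be one of these two groups. Following A.~Gorinov and N.~Konovalov \cite{GK}, we say that {\it the division theorem holds} for $H$ if the orbit maps $H\to U$ induce surjections in rational cohomology. When $U$ is affine, this implies that all stabilisers are finite and that
\begin{equation}\label{division}
H^*(U,\Q)\cong H^*(H,\Q)\otimes H^*(U/H,\Q).\tag{$*$}
\end{equation}
The quotient $U/\widetilde G$ is the moduli space of smooth hypersurfaces of class $L$ in $X$.

The first result of this kind is due to C.~Peters and J.~Steenbrink \cite{PS}, who proved \eqref{division} for $X=\PP^n$ and $L=\Oh(d)$, $d\geq 3$. It has been extended to complete intersections \cite{Gor} and to nodal hypersurfaces \cite{Kon22} in projective spaces. The main theorem of \cite{GK} is a necessary and sufficient condition for the division theorem, stated in terms of the equivariant Euler class of the jet bundle of $L$. The condition can be tested by computer for any one line bundle. In \cite{GK} it is made explicit for projective spaces, quadrics and the complete flag varieties of rank 2, and several complete intersections in homogeneous spaces are treated in \cite{GK} and \cite{Kon24}.

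For general $G/P$ there are two {\it genericity conjectures} \cite[Section 5.1]{GK}. The weak one predicts that the division theorem holds for some line bundle on $G/P$, and the strong one that it fails for only finitely many. (We always disregard line bundles with no non-zero sections.) The strong version is proved in \cite{GK} for projective spaces, quadrics and $G=SL_3(\Co)$. We are not aware of later progress on either version.

\smallskip

Our first theorem proves the weak conjecture, with a bound that does not depend on $G$ or $P$. The action of $G$ on $G/P$ has to be assumed to have finite kernel, since otherwise the division theorem always fails.

\begin{varthm}\label{A}
Suppose $G$ acts on $X=G/P$ with finite kernel, and let $L$ be an ample equivariant line bundle over $X$. Then for every $d\geq 3$ the division theorem holds for the actions of $G$ and $\widetilde G$ on $\reg{X,L^{\otimes d}}$.
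\end{varthm}

The bound is optimal, as the conclusion is false for $\Oh(2)$ on $\PP^n$. Theorem~\ref{A} applies for instance to the hypersurfaces of degree $\geq 3$ in any ordinary, orthogonal, symplectic or exceptional Grassmannian.

Line bundles with non-zero sections correspond to dominant weights $\chi=\sum m_\alpha\omega_\alpha$, where the $\omega_\alpha$ are the fundamental weights. The space of regular sections depends only on $\chi$ and not on $P$; we denote it by $U_\chi$. Take the largest $m_\alpha$ on each connected component of the Dynkin diagram, and let $\size{\chi}$ be the least of these numbers. So if $G$ is simple, then $\size{\chi}=\max m_\alpha$.

\begin{varthm}\label{B}
For every $G$ there is an effectively computable constant $C$ such that the division theorem holds for the actions of $G$ and $\widetilde G$ on $U_\chi$ whenever $\size{\chi}\geq C$. In particular, the strong genericity conjecture is true for every simple $G$ and every $P$. If $G$ is not simple, it is false for every $P\neq G$.
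\end{varthm}

Note that $\chi$ is allowed to stay close to the walls of the Weyl chamber: for simple $G$, one large coordinate is enough. In the situation of either theorem $U$ is affine, \eqref{division} holds as an isomorphism of rings and of mixed Hodge structures, and the stack $[U/\widetilde G]$ has trivial rational Chow ring (Corollary~\ref{quotients}).

Another result of \cite{GK} is an explicit common multiple of the orders of the $G$-automorphism groups of the smooth hypersurfaces of class $L$. The {\it parsimony conjecture} \cite[Section 5.2]{GK} says that every prime factor of this number is the order of an automorphism of some such hypersurface.

\begin{varthm}\label{C}
The parsimony conjecture is false for $G=SO_5(\Co)$, $X$ the three-dimensional quadric, $L=\Oh(4)$ and the prime $71$.
\end{varthm}

We do not obtain the list of the weights for which the division theorem fails. For simple $G$, Theorems~\ref{A} and~\ref{B} show that it is finite and that each of its non-zero members has $\gcd(m_\alpha)\leq 2$. A candidate answer is given in Question~\ref{question}, which we leave open.

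\smallskip

We will now describe the proofs. Let $S$ be the symmetric algebra of the weight space and $W$ the Weyl group. The criterion of \cite{GK} comes down to showing that a certain ideal $I_\chi\subset S^W$ contains all invariants of positive degree. For $\chi=d\lambda$ the generators of $I_\chi$ are polynomials in $d$. Their lowest terms are $W$-traces, which are easy to understand, and we show that these terms dominate $p$-adically for a suitable prime $p$ dividing $d$. The denominators of the other terms are orders of reflection subgroups of $W$. They are controlled by Minkowski's bound for finite subgroups of $GL_k(\Q)$, which is strong enough precisely when $d\geq 3$.

For Theorem~\ref{B} we dualise and obtain a differential equation for a $W$-anti-invariant polynomial. A sequence of solutions with $\size{\chi}\to\infty$, suitably translated and rescaled, forces a Chern number of a smaller flag variety to vanish. We prove that this number is positive.

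Several ingredients are borrowed. Section~\ref{secideal} is a reformulation of the sufficient condition of \cite{GK}; relations of the same type are commonly used to compute Chow rings of moduli stacks, see e.g.\ \cite{DL}. Sums over $W$ of the kind we study were used by L.~Feh\'er, A.~N\'emethi and R.~Rim\'anyi \cite{FNR} to find the degree of the discriminant. Deducing positivity by twisting the jet bundle of the minimal embedding is an idea of C.~De~Concini and J.~Weyman \cite{DW}. A related problem, in which the Euler class is replaced by powers of a generic $\chi$, is studied in \cite{GKT}.

\smallskip

The paper is organised as follows. In Section~\ref{secideal} we define the ideal $I_\chi$ and relate it to the orbit maps. Sections~\ref{secdiv} and~\ref{seclarge} treat divisible and large weights respectively, and are independent of each other. Section~\ref{secappl} contains the consequences for quotients and some examples. In Section~\ref{secconj} we return to the conjectures and complete the proofs of Theorems~\ref{B} and~\ref{C}.

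\smallskip

{\bf Notation.} Cohomology has rational coefficients unless stated otherwise. Passing to the universal cover of $G$ changes neither $H^*(G)$ nor $U$, so we assume $G$ simply connected, except in Section~\ref{secpars}. We fix a maximal torus $T$ and a Borel subgroup $B\supset T$. The weight lattice, the roots, the positive roots and the simple roots are denoted $\mathfrak X$, $R$, $R^+$ and $\Pi$. We regard a coroot $\alpha^\vee$ as a linear function on $\h=\mathfrak X\otimes\R$, and we fix a $W$-invariant inner product on $\h$. The algebra $S=\Sym(\mathfrak X\otimes\Q)=\bigoplus S_l$ is graded so that $\mathfrak X\subset S_1$. Set
\[
N=|R^+|,\qquad \Delta=\prod_{\alpha\in R^+}\alpha,\qquad \pi=\prod_{\alpha\in R^+}\alpha^\vee .
\]
A subset $\Pi_i\subset\Pi$ determines a root subsystem $R_i$ and a parabolic subgroup $P_i\supset B$. The symbols $R_i^+, W_i,\Delta_i,\pi_i$ refer to $R_i$. For a rational function $u$ we set $\Tr(u)=\sum_{w\in W}w(u)$.

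\section{Discriminant complements and Weyl group invariants}\label{secideal}

In this section we attach an ideal $I_\chi\subset H^*(BG)$ and a number $\delta_\chi$ to a dominant weight $\chi$. Proposition~\ref{criterion} reduces the division theorem to a statement about these two objects.

\subsection{The Euler class of the jet bundle}

We identify $H^*_G(G/B)$ with $S$ and $H^*(BG)$ with $S^W$. Signs are chosen so that the line bundle $L_\chi$ with equivariant Chern class $\chi$ has non-zero sections if and only if $\chi$ is dominant. The Chern roots of the tangent bundle of $G/B$ are then the positive roots, and by the localisation formula the integral along the fibre is
\begin{equation}\label{integral}
\int_{G/B}\colon S\to S^W,\qquad \int_{G/B}u=\Tr(u/\Delta).
\end{equation}
This map is $S^W$-linear, and it is surjective because it takes $\Delta$ to $|W|$.

For a dominant weight $\chi$ set
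\[
\Pi_0=\{\alpha\in\Pi\mid\alpha^\vee(\chi)=0\},\qquad X_\chi=G/P_0,\qquad R_\chi=R^+\setminus R_0,\qquad n=|R_\chi|=\dim X_\chi .
\]
The bundle $L_\chi$ descends to a very ample line bundle on $X_\chi$, which we denote in the same way. If it also descends to $G/P$, then pulling back along the smooth surjection $G/P\to X_\chi$ identifies the spaces of sections and preserves regularity. So we may work with $U_\chi=\reg{X_\chi,L_\chi}$. This is a non-empty Zariski open subset of a vector space, hence all orbit maps are homotopic.

Let $c_k\in S^{W_0}$ be the $k$-th elementary symmetric function of the elements of $R_\chi$, i.e.\ the $k$-th equivariant Chern class of the tangent bundle of $X_\chi$. We will repeatedly use the formula
\begin{equation}\label{twist}
c_m(E\otimes L)=\sum_{k=0}^m\binom{r-k}{m-k}c_k(E)\,c_1(L)^{m-k}
\end{equation}
for a vector bundle $E$ of rank $r$ and a line bundle $L$. The jet bundle $J(L_\chi)$ on $X_\chi$ is an extension of $L_\chi$ by $\Omega_{X_\chi}\otimes L_\chi$. So its equivariant Euler class $e_\chi$ and the integral $\delta_\chi$ of its $n$-th Chern class are
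\begin{gather}
e_\chi=\chi\prod_{\alpha\in R_\chi}(\chi-\alpha)=\sum_{k=0}^n(-1)^kc_k\,\chi^{n+1-k},\label{euler}\\
\delta_\chi=\sum_{k=0}^n(-1)^k(n+1-k)\int_{X_\chi}c_k\,\chi^{n-k}.\label{delta}
\end{gather}

\begin{dfn}
Let $I_\chi\subset S^W$ be the homogeneous ideal formed by the elements $\int_{G/B}y\,e_\chi$, $y\in S$. We call $\chi$ {\it good} if $\delta_\chi\neq 0$ and $I_\chi$ contains $S^W_l$ for every $l>0$.
\end{dfn}

\subsection{Orbit maps}

The next proposition is the sufficient condition of \cite{GK} in the form in which we need it. We include the short proof.

\begin{prop}\label{criterion}
If $\chi$ is good, then the division theorem holds for the actions of $G$ and $\widetilde G$ on $U_\chi$.
\end{prop}

\begin{proof}
We have $H^*(B\widetilde G)=S^W[t]$, where $t$ is the class of the scalar action. The $\widetilde G$-equivariant Euler class of $J(L_\chi)$ is
\[
\tilde e=(\chi+t)\prod_{\alpha\in R_\chi}(\chi+t-\alpha).
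\]
The 1-jet of a regular section has no zeroes. So the pullback of $J(L_\chi)$ to $U_\chi\times X_\chi$ has an invariant nowhere vanishing section, and $\tilde e$ pulls back to zero. Integration along the fibre commutes with base change. Hence the kernel $K$ of $H^*(B\widetilde G)\to H^*_{\widetilde G}(U_\chi)$ contains $\int_{X_\chi}\tilde e$ and all classes $\int_{G/B}y\,\tilde e$, $y\in S$.

Since $S_1^W=0$, the first of these classes is $\delta_\chi t$, so $t\in K$. The others are congruent to $\int_{G/B}y\,e_\chi$ modulo $t$, so $I_\chi\subset K$. Thus $H^{>0}(BH)\to H^*_H(U_\chi)$ is zero for $H=\widetilde G$. By restricting to $G$ we see that the same is true for $H=G$.

The principal bundle $EH\times U_\chi\to EH\times_HU_\chi$ is pulled back from $EH\to BH$, and the inclusion of a fibre can be identified with an orbit map. By Borel's theorem \cite{Bor}, the ring $H^*(H)$ is generated by classes that are transgressive in the universal bundle. In our bundle these classes transgress to zero. So they are restrictions of cohomology classes of the total space, which is homotopy equivalent to $U_\chi$.
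\end{proof}

\section{Divisible weights}\label{secdiv}

In this section we prove Theorem~\ref{A}. Throughout, $\lambda$ is a dominant weight whose component in each simple factor of $G$ is non-zero. This is the case for the weight of an ample line bundle on $G/P$ if $G$ acts with finite kernel. The main step is Lemma~\ref{integrality}, which bounds the denominators that appear when one expands the generators of $I_{d\lambda}$ in powers of $d$.

\subsection{Denominators}

Let $M\subset\mathfrak X$ be the subgroup generated by the orbit $W\lambda$. It has full rank by our assumption on $\lambda$. We view $S_M=\Sym_\Z(M)$ as a graded subring of $S$, with components $S_{M,l}$.

For a subset $A\subset R^+$ let $R_A$ be the root system formed by the roots in the linear span of $A$. Let $W_A\subset W$ be its Weyl group, and set $R_A^+=R_A\cap R^+$. For $u\in S$ define
\[
D_A(u)=\sum_{w\in W_A}w\Big(u\prod_{\alpha\in A}\frac{\lambda}{\alpha}\Big).
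\]
In particular, $D_\varnothing$ is the identity.

\begin{lmm}\label{integrality}
We have $D_A(S_{M,l})\subset S_{M,l}$ for all $A$ and $l$.
\end{lmm}

\begin{proof}
The roots need not belong to $M$, so we begin by rescaling them. For $\alpha\in R$ define a positive integer $k_\alpha$ by $\alpha^\vee(M)=k_\alpha\Z$, and set $\tilde\alpha=k_\alpha\alpha$. Note that $k_{w\alpha}=k_\alpha$ for $w\in W$. If $\mu\in M$ and $\alpha^\vee(\mu)=k_\alpha$, then $\tilde\alpha=\mu-s_\alpha\mu$, where $s_\alpha$ is the reflection. So $\tilde\alpha\in M$. The operator $\tilde\partial_\alpha=(1-s_\alpha)/\tilde\alpha$ takes $M$ to $\Z$ and satisfies
\[
\tilde\partial_\alpha(uv)=\tilde\partial_\alpha(u)\,v+s_\alpha(u)\,\tilde\partial_\alpha(v).
\]
Therefore it preserves $S_M$.

Let $s_{\beta_1}\cdots s_{\beta_q}$ be a reduced expression for the longest element of $W_A$, where the $\beta_i$ are simple roots of $R_A$. By Demazure's formula \cite[\S4]{Dem}, the composite of the operators $(1-s_{\beta_i})/\beta_i$ is the map $v\mapsto\sum_{w\in W_A}w\big(v/\prod_{\alpha\in R_A^+}\alpha\big)$. The roots $s_{\beta_1}\cdots s_{\beta_{i-1}}(\beta_i)$ run through $R_A^+$, so $\prod_ik_{\beta_i}=\prod_{\alpha\in R_A^+}k_\alpha$. It follows that
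\[
\tilde\partial_{\beta_1}\cdots\tilde\partial_{\beta_q}(v)=\sum_{w\in W_A}w\Big(v\Big/\prod_{\alpha\in R_A^+}\tilde\alpha\Big).
\]
For $u\in S_M$ we apply this to
\[
v=u\prod_{\alpha\in A}k_\alpha\lambda\prod_{\alpha\in R_A^+\setminus A}\tilde\alpha\in S_M
\]
and get $D_A(u)\in S_M$. It is clear that $D_A$ preserves the degree.
\end{proof}

\begin{lmm}\label{minkowski}
For every integer $d\geq 3$ there is a prime $p$ such that the rational number $d^{|A|}/|W_A|$ has positive $p$-adic valuation for all non-empty $A\subset R^+$.
\end{lmm}

\begin{proof}
If $d$ has an odd prime factor, let $p$ be such a factor. Otherwise $4$ divides $d$, and we take $p=2$. In both cases $v_p(d)\geq p/(p-1)^2$.

The group $W_A$ acts faithfully on the rational span of $A$, whose dimension $k$ satisfies $1\leq k\leq|A|$. Minkowski's bound for the order of a finite subgroup of $GL_k(\Q)$ (see \cite[Theorem 1]{Ser}) gives
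\[
v_p(|W_A|)\leq\sum_{i\geq 0}\left\lfloor\frac{k}{p^i(p-1)}\right\rfloor<\frac{kp}{(p-1)^2}\leq|A|\,v_p(d).\qedhere
\]
\end{proof}

\subsection{The ideal of a divisible weight}

Theorem~\ref{A} follows from Proposition~\ref{criterion} and the next result.

\begin{prop}\label{divisiblegood}
The weight $\chi=d\lambda$ is good for every $d\geq 3$.
\end{prop}

\begin{proof}
The bundle $J(L_\chi)$ has the same Chern classes as $J(L_\lambda)\otimes L_\lambda^{\otimes(d-1)}$. Since $L_\lambda$ is very ample on $X_\chi$, the bundle $J(L_\lambda)$ is globally generated. So all terms in formula \eqref{twist} for $c_n$ have non-negative degree, and
\[
\delta_\chi\geq(n+1)(d-1)^n\int_{X_\chi}\lambda^n>0.
\]

Let $l>0$ and $u\in S_{l-1}$. By \eqref{integral} and \eqref{euler} we have
\begin{equation}\label{expansion}
\frac{(-1)^n}{d}\int_{G/B}\Delta_0u\,e_\chi=\Tr\Big(\lambda u\prod_{\alpha\in R_\chi}\Big(1-\frac{d\lambda}{\alpha}\Big)\Big)=\sum_{A\subset R_\chi}\frac{(-d)^{|A|}}{|W_A|}\Tr\big(D_A(\lambda u)\big).
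\end{equation}
To obtain the second equality we expand the product and average the term indexed by $A$ over $W_A$, which does not change its trace.

Suppose $I_\chi$ does not contain $S^W_l$. Choose a non-zero linear function $\phi\colon S^W_l\to\Q$ that vanishes on $I_\chi\cap S_l^W$. Then $\psi=\phi\circ\Tr$ is a non-zero $W$-invariant linear function on $S_l$. As $S_{M,l}$ is a lattice in $S_l$, we can rescale $\phi$ so that $\psi(S_{M,l})=\Z$. For $u\in S_{M,l-1}$ formula \eqref{expansion} gives
\[
\psi(\lambda u)=-\sum_{\varnothing\neq A\subset R_\chi}\frac{(-d)^{|A|}}{|W_A|}\,\psi\big(D_A(\lambda u)\big).
\]
The numbers $\psi(D_A(\lambda u))$ are integers by Lemma~\ref{integrality}. So the prime $p$ of Lemma~\ref{minkowski} divides $\psi(\lambda u)$ for every $u\in S_{M,l-1}$. Since $\psi$ and $S_M$ are $W$-invariant, $p$ also divides $\psi(w(\lambda)u)$ for all $w\in W$ and $u\in S_{M,l-1}$. By the definition of $M$, the products $w(\lambda)u$ generate the group $S_{M,l}$. This contradicts $\psi(S_{M,l})=\Z$.
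\end{proof}

\section{Large weights}\label{seclarge}

The aim of this section is to show that $\chi$ is good when $\size{\chi}$ is large (Corollary~\ref{largegood}). In Section~\ref{secdiff} we translate the problem into a differential equation. In Section~\ref{secpos} we prove an inequality for Chern numbers, and in Section~\ref{seclimit} we combine the two by passing to a limit. Here $S$ and the cohomology groups are taken with real coefficients.

Let $\mathcal C\subset\h$ be the set of all $\chi$ such that $\alpha^\vee(\chi)\in\{0\}\cup[1,\infty)$ for every $\alpha\in\Pi$. This set contains the dominant weights. The definitions of $\size{\chi}$, $\Pi_0$ and $X_\chi$, as well as formulas \eqref{euler} and \eqref{delta}, make sense for all $\chi\in\mathcal C$.

\subsection{Differential operators}\label{secdiff}

An element $u\in S$ acts on polynomial functions on $\h$ as a differential operator $u(\partial)$ with constant coefficients. The pairing $\langle u,F\rangle=(u(\partial)F)(0)$ is $W$-invariant and perfect in each degree. Recall that the $W_i$-anti-invariant elements of $S$ are the products of $\Delta_i$ with invariants. The same holds for polynomial functions, with $\pi_i$ in place of $\Delta_i$. It follows that $\langle\Delta_i,\pi_i\rangle\neq0$.

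\begin{lmm}\label{dual}
If $I_\chi$ does not contain $S^W_l$, then there is a non-zero $W$-invariant polynomial function $h$, homogeneous of degree $l$, such that $e_\chi(\partial)(\pi h)=0$.
\end{lmm}

\begin{proof}
Take a non-zero linear function $\phi$ on $S^W_l$ that vanishes on $I_\chi\cap S^W_l$. Define a homogeneous polynomial $F$ of degree $N+l$ by $\langle u,F\rangle=\phi\big(\int_{G/B}u\big)$ for $u\in S_{N+l}$. By \eqref{integral} it is non-zero and anti-invariant, so $F=\pi h$ with $h$ invariant. Finally, $\langle y,e_\chi(\partial)F\rangle=\langle y\,e_\chi,F\rangle=0$ for all $y\in S$.
\end{proof}

\begin{lmm}\label{operators}
Let $\Pi_0\subset\Pi_1\subset\Pi$. Set $Y=P_1/P_0$ and $m=\dim Y$.
\begin{enumerate}
\item If $g\neq0$ is a $W_1$-invariant polynomial function of degree $j$, not necessarily homogeneous, then there is a $y\in S_j$ such that $y(\partial)(\pi_1g)=\pi_1$.
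\item There is a constant $\kappa\neq0$ such that for all $u\in S_k^{W_0}$ and all $W_0$-invariant $\eta\in\h$ we have
\[
\big((\Delta_0u)(\partial)\pi_1\big)(\eta)=\frac{\kappa}{(m-k)!}\int_Yu\,\eta^{m-k}\quad\text{if }k\leq m.
\]
If $k>m$, the left hand side is zero.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $g_j$ be the top homogeneous component of $g$. The polynomial $\pi_1g_j$ is anti-invariant under $W_1$, so it pairs non-trivially with an anti-invariant element $\Delta_1y$, where $y\in S_j^{W_1}$. Then $y(\partial)(\pi_1g)$ is anti-invariant and has degree $\leq\deg\pi_1$, so it is a constant multiple of $\pi_1$. Its pairing with $\Delta_1$ is non-zero, and we can rescale $y$ so that the constant is 1.

In the second part, $(\Delta_0u)(\partial)\pi_1$ is homogeneous of degree $m-k$. So it is zero if $k>m$, and otherwise its value at $\eta$ is $\langle\Delta_0v,\pi_1\rangle/(m-k)!$, where $v=u\,\eta^{m-k}$. By the localisation formula on $Y$ we have
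\[
\sum_{w\in W_1}\det(w)\,w(\Delta_0v)=|W_0|\,\Delta_1\int_Yv .
\]
Pairing both sides with $\pi_1$ we get the claim with $\kappa=|W_0|\,\langle\Delta_1,\pi_1\rangle/|W_1|$.
\end{proof}

For $\chi\in\mathcal C$, an integer $a\geq1$ and a polynomial function $F$ we set
\begin{equation}\label{theta}
\Theta_a(\chi,F)=\sum_{k=0}^n(-1)^k(n+a-k)!\,\big((\Delta_0c_k)(\partial)F\big)(\chi).
\end{equation}

\begin{lmm}\label{thetazero}
\begin{enumerate}
\item If $F$ is homogeneous of degree $N+a$ and $e_\chi(\partial)F=0$, then $\Theta_a(\chi,F)=0$.
\item If $\delta_\chi=0$, then $\Theta_1(\chi,\pi)=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
The polynomial $F_k=(\Delta_0c_k)(\partial)F$ is homogeneous of degree $n+a-k$. So by Euler's formula
\[
\big(\chi^{n+1-k}(\partial)F_k\big)(\chi)=\frac{(n+a-k)!}{(a-1)!}\,F_k(\chi).
\]
Using \eqref{euler} we get $\Theta_a(\chi,F)=(a-1)!\,\big((\Delta_0e_\chi)(\partial)F\big)(\chi)$, which proves the first part. The second part of Lemma~\ref{operators} with $\Pi_1=\Pi$, together with \eqref{delta}, gives $\Theta_1(\chi,\pi)=\kappa\,\delta_\chi$.
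\end{proof}

\subsection{Positivity}\label{secpos}

In this subsection $\Pi_0\subset\Pi_1\subset\Pi$, and {\it we assume that $\Pi_1$ contains no connected component of the Dynkin diagram}. Set $Y=P_1/P_0$, $m=\dim Y$ and $n=\dim G/P_0$, so that $n-m=|R^+\setminus R_1|$. Let $\omega$ be the sum of the fundamental weights $\omega_\alpha$, $\alpha\in\Pi_1\setminus\Pi_0$. The restriction $\mathcal L$ of $L_\omega$ to $Y$ is very ample. It gives a $T$-equivariant embedding $Y\subset\PP(V^*)$, where $V=\Gamma(Y,\mathcal L)$.

We need an upper bound for the dual defect of $Y$. The defects of flag varieties are known \cite{KM,Snow}, but the following direct estimate is enough.

\begin{lmm}\label{linear}
Every linear subspace of $\PP(V^*)$ contained in $Y$ has dimension $\leq n-m$.
\end{lmm}

\begin{proof}
Suppose $Y$ contains a linear subspace of dimension $i\geq1$. By Borel's fixed point theorem it contains a $T$-invariant one. This subspace is spanned by weight vectors, say of weights $\mu_0,\ldots,\mu_i$. The line through any two of the corresponding $T$-fixed points lies in $Y$, and all weights of the tangent spaces of $Y$ at $T$-fixed points belong to $R_1$. Hence $\mu_a-\mu_b\in R_1$ for all $a\neq b$.

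The span of $R\setminus R_1$ is stable under the reflection in every root, whether or not that root is in $R_1$. By our assumption on $\Pi_1$ it contains a root of every simple factor, so it is the whole of $\h$. Thus there is a $\gamma\in R^+\setminus R_1$ that is not orthogonal to $\mu_0-\mu_1$. Let $A$ be the set of those $\mu_a$ on which $(\gamma,\cdot)$ is minimal, and let $A'\neq\varnothing$ be the set of the remaining ones.

Every $\beta$ in the difference set $A-A'$ is a root in $R_1$ with $(\gamma,\beta)<0$, so $\gamma+\beta$ is a root. It belongs to $R^+\setminus R_1$, because it has the same coefficients as $\gamma$ at the simple roots outside $\Pi_1$. For finite non-empty subsets of a real vector space one has $|A-A'|\geq|A|+|A'|-1$. Therefore $n-m\geq|A-A'|\geq i$.
\end{proof}

\begin{prop}\label{positive}
Suppose $\eta\in\h$ satisfies $\alpha^\vee(\eta)=0$ for $\alpha\in\Pi_0$ and $\alpha^\vee(\eta)\geq1$ for $\alpha\in\Pi_1\setminus\Pi_0$. Then for every integer $r\geq n+1$ the number
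\[
Q=\sum_{k=0}^m(-1)^k\binom{r-k}{m-k}\int_Yc_k(T_Y)\,\eta^{m-k}
\]
is positive.
\end{prop}

\begin{proof}
We may assume $m>0$. Set $q=r-m-1\geq n-m$ and $E=J(\mathcal L)\oplus\mathcal L^{\oplus q}$. This is a globally generated bundle of rank $r$, with the same Chern classes as $(\Omega_Y\oplus\Oh^{\oplus(q+1)})\otimes\mathcal L$. By \eqref{twist}, $Q$ is the degree of the $m$-th Chern class of the formal twist of $E$ by $\nu=\eta-\omega\in H^2(Y,\R)$. The class $\nu$ is nef, and the Chern classes of a globally generated bundle are represented by effective cycles. So
\[
Q=\sum_{k=0}^m\binom{r-k}{m-k}\int_Yc_k(E)\,\nu^{m-k}\ \geq\ \int_Yc_m(E)=\sum_{i=0}^m\binom qi\int_Yc_{m-i}(J(\mathcal L))\,\omega^i,
\]
and all terms of the last sum are non-negative. It remains to find an $i\leq q$ for which the term is positive.

If $Y=\PP(V^*)$, then $m\leq q$ by Lemma~\ref{linear}, and we take $i=m$. Otherwise the kernel $K$ of the surjection $V\otimes\Oh_Y\to J(\mathcal L)$ has rank $b>0$. The conormal variety $Z=\PP(K)\subset Y\times\PP(V)$ has dimension $m+b-1$, and it projects onto the dual variety $Y^\vee\subset\PP(V)$. Let $i$ be the dimension of a general fibre of this projection. By the biduality theorem \cite[Chapter 1]{GKZ} such a fibre is a linear subspace contained in $Y$, so $i\leq q$ by Lemma~\ref{linear}. Let $\zeta$ be the hyperplane class of $\PP(V)$. The direct image of $\zeta^{b-1+k}$ under $Z\to Y$ is the degree $k$ part of $c(K)^{-1}=c(J(\mathcal L))$. Hence
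\[
\int_Yc_{m-i}(J(\mathcal L))\,\omega^i=\int_Z\zeta^{\dim Y^\vee}\omega^i=\deg Y^\vee>0.\qedhere
\]
\end{proof}

\subsection{Passing to the limit}\label{seclimit}

\begin{prop}\label{limit}
For every $l\geq1$ there is a constant $C_l$ with the following property. If $\chi\in\mathcal C$ and $\size{\chi}\geq C_l$, then $\delta_\chi\neq0$, and $e_\chi(\partial)(\pi h)\neq0$ for every non-zero $W$-invariant polynomial function $h$ that is homogeneous of degree $l$.
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence $\chi_i\in\mathcal C$ with $\size{\chi_i}\to\infty$ such that one of the following holds.
\begin{itemize}
\item[(a)] For every $i$ we have $e_{\chi_i}(\partial)(\pi h_i)=0$, where $h_i\neq0$ is invariant and homogeneous of degree $l$.
\item[(b)] For every $i$ we have $\delta_{\chi_i}=0$. In this case we set $h_i=1$.
\end{itemize}
We give the space of polynomial functions a $W$-invariant Euclidean norm in which the homogeneous components are orthogonal, and normalise so that $\|h_i\|=\|1\|=1$. We will pass to subsequences without changing the notation.

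\smallskip

{\it Step 1: the bounded part of $\chi_i$.} We may assume that the set $\Pi_0$ is the same for all $\chi_i$, and that for each $\alpha\in\Pi$ the sequence $\alpha^\vee(\chi_i)$ either converges or tends to infinity. Let $\Pi_1\supset\Pi_0$ be the set of the simple roots for which it converges. Since $\size{\chi_i}\to\infty$, the assumption of Section~\ref{secpos} is satisfied.

Write $\chi_i=\xi_i+\eta_i$, where $\eta_i$ is in the span of $R_1$ and $\xi_i$ is orthogonal to $R_1$. The vectors $\eta_i$ converge to a vector $\eta$ that satisfies the hypothesis of Proposition~\ref{positive}. For $\alpha\in R^+\setminus R_1$ we have $\alpha^\vee(\chi_i)\to\infty$, and hence $\alpha^\vee(\xi_i)\to\infty$. Let $\h=\bigoplus\h^{(s)}$ be the decomposition according to the simple factors of $G$. It follows that $|\xi_i^{(s)}|\to\infty$ for every $s$.

\smallskip

{\it Step 2: the limit of $h_i$.} Set $g_i(\mu)=h_i(\xi_i+\mu)$. These polynomials are $W_1$-invariant and have bounded degree. So we may assume that $g_i/\|g_i\|$ converges to a $W_1$-invariant polynomial $g\neq0$. Let $j=\deg g$. In case (b) we have $g=1$ and $j=0$.

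We claim that $j<l$ in case (a). The components of $g_i$ of degrees $l$ and $l-1$ are $h_i$ and $\xi_i(\partial)h_i$ respectively, so it suffices to show that $\|\xi_i(\partial)h_i\|\to\infty$. If $h$ is $W$-invariant, then so is the quadratic form $\xi\mapsto\|\xi(\partial)h\|^2$. The representations $\h^{(s)}$ are irreducible and pairwise non-isomorphic, hence this form is $\sum_sa_s(h)|\xi^{(s)}|^2$ with $a_s(h)\geq0$. The function $\sum_sa_s(h)$ is continuous, and it is positive if $h$ is not constant. So it is bounded away from zero on the unit sphere in the space of homogeneous invariants of degree $l$. The claim now follows from Step 1.

\smallskip

{\it Step 3: the limit of the equation.} Set $b_i=\|g_i\|\prod_{\alpha\in R^+\setminus R_1}\alpha^\vee(\xi_i)$. Then
\begin{equation}\label{convergence}
b_i^{-1}(\pi h_i)(\xi_i+\mu)=\pi_1(\mu)\,\frac{g_i(\mu)}{\|g_i\|}\prod_{\alpha\in R^+\setminus R_1}\Big(1+\frac{\alpha^\vee(\mu)}{\alpha^\vee(\xi_i)}\Big)\longrightarrow(\pi_1g)(\mu)
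\end{equation}
coefficientwise, as polynomials in $\mu$ of bounded degree. By Lemma~\ref{operators} there is a $y\in S_j$ with $y(\partial)(\pi_1g)=\pi_1$; in case (b) we take $y=1$. Set $F_i=y(\partial)(\pi h_i)$. Let $a=l-j\geq1$ in case (a) and $a=1$ in case (b).

In case (a) the polynomial $F_i$ is homogeneous of degree $N+a$ and is annihilated by $e_{\chi_i}(\partial)$. In case (b) it equals $\pi$. So in both cases $\Theta_a(\chi_i,F_i)=0$ by Lemma~\ref{thetazero}. On the other hand, by \eqref{convergence} the polynomials $b_i^{-1}F_i(\xi_i+\mu)$ converge to $\pi_1(\mu)$, and evaluating at $\chi_i$ amounts to setting $\mu=\eta_i$. Using \eqref{theta} and the second part of Lemma~\ref{operators} we get
\begin{align*}
0=\lim_{i\to\infty}b_i^{-1}\Theta_a(\chi_i,F_i)&=\sum_{k=0}^n(-1)^k(n+a-k)!\,\big((\Delta_0c_k)(\partial)\pi_1\big)(\eta)\\
&=\kappa\,(n+a-m)!\sum_{k=0}^m(-1)^k\binom{n+a-k}{m-k}\int_Yc_k\,\eta^{m-k},
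\end{align*}
where $Y=P_1/P_0$ and $m=\dim Y$. The variety $Y$ is a fibre of $G/P_0\to G/P_1$, so its normal bundle is trivial and $c_k$ restricts to $c_k(T_Y)$. Thus the last sum is positive by Proposition~\ref{positive} with $r=n+a$, and we have reached a contradiction.
\end{proof}

\begin{cor}\label{largegood}
There is an effectively computable constant $C$, depending only on $G$, such that every dominant weight $\chi$ with $\size{\chi}\geq C$ is good.
\end{cor}

\begin{proof}
Suppose the algebra $S^W$ is generated in degrees $\leq l_0$, and set $C=\max_{l\leq l_0}C_l$. If $\size{\chi}\geq C$, then by Proposition~\ref{limit} and Lemma~\ref{dual} we have $\delta_\chi\neq0$, and $I_\chi$ contains a system of homogeneous generators of $S^W$. So $\chi$ is good.

For a given integer $C_l$, the property stated in Proposition~\ref{limit} is a first order sentence about real numbers with rational coefficients. By the Tarski--Seidenberg theorem it can be decided by an algorithm. So one can find $C_l$ by testing the positive integers in turn.
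\end{proof}

Together with Proposition~\ref{criterion} this proves the first assertion of Theorem~\ref{B}.

\section{Applications and examples}\label{secappl}

Here we spell out what our results say about moduli spaces, and show that their hypotheses cannot be dropped.

\subsection{Quotients}

\begin{cor}\label{quotients}
Let $\chi$ be a good weight, e.g.\ one of those in Proposition~\ref{divisiblegood} or Corollary~\ref{largegood}. Let $H$ be $G$ or $\widetilde G$.
\begin{enumerate}
\item The variety $U_\chi$ is affine, all its points have finite stabilisers in $H$, and there is an affine geometric quotient $U_\chi/H$.
\item There is an isomorphism $H^*(U_\chi)\cong H^*(H)\otimes H^*(U_\chi/H)$ of rings and of mixed Hodge structures.
\item The rational Chow ring of the stack $[U_\chi/H]$ is $\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem 3.1.1, Corollary 3.3.2 and Remark 3.3.3]{GK}, the first two statements hold as soon as the line bundle is very ample, the top Chern number $\delta_\chi$ of its jet bundle is non-zero, and the orbit maps of $H$ are surjective in rational cohomology. The last condition is Proposition~\ref{criterion}.

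Since $U_\chi$ is open in a representation of $H$, the Chow ring in question is a quotient of $CH^*(BH)\otimes\Q\cong H^*(BH)$, see \cite{EG}. The first two paragraphs of the proof of Proposition~\ref{criterion} use only top Chern classes, proper direct images and flat base change. So they apply to equivariant Chow rings as well, and show that all classes of positive degree map to zero.
\end{proof}

\subsection{Exceptional weights}

\begin{lmm}\label{obstruction}
If the $G$-stabiliser of some $s\in U_\chi$ contains a subgroup isomorphic to $\Co^*$, then the division theorem fails for the action of $G$ on $U_\chi$.
\end{lmm}

\begin{proof}
The orbit map of $s$ factors through $G/\Co^*$, which is homotopy equivalent to a compact manifold of real dimension $\dim_\Co G-1$. But the cohomology of $G$ in degree $\dim_\Co G$ is non-zero.
\end{proof}

\begin{exmp}
The stabiliser of a non-degenerate quadratic form in $SL_{n+1}(\Co)$ is $SO_{n+1}(\Co)$. So Theorem~\ref{A} does not extend to $d=2$.
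\end{exmp}

\begin{exmp}\label{factor}
If the component of $\chi$ in some simple factor of $G$ is zero, then this factor acts trivially on $U_\chi$, and the division theorem fails. This is always the case if $L_\chi$ is defined on a flag variety on which $G$ acts with infinite kernel.
\end{exmp}

\begin{exmp}
Let $G=SL_2(\Co)\times SL_2(\Co)$ and $X=\PP^1\times\PP^1$. For every $k\geq1$ the section $x_0y_0^k+x_1y_1^k$ of $\Oh(1,k)$ is regular, and it is fixed by all elements $(\diag(t^{-k},t^k),\diag(t,t^{-1}))$. So in Theorem~\ref{B} it is not enough to require that the line bundle should be ample and large on one simple factor.
\end{exmp}

\section{Conjectures}\label{secconj}

In this section we compare our results with the three conjectures of \cite[Section 5]{GK}.

\subsection{Genericity conjectures}

By Theorem~\ref{A} and Example~\ref{factor}, the weak conjecture holds for $G/P$ if and only if $G$ acts with finite kernel.

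If $G$ is simple, then only finitely many dominant weights have $\size{\chi}<C$, so the strong conjecture holds for all $P$. If $G$ is not simple and $P\neq G$, choose a fundamental weight whose line bundle descends to $G/P$. By Example~\ref{factor} the division theorem fails for all its positive multiples. This completes the proof of Theorem~\ref{B}.

\smallskip

By Corollary~\ref{quotients}, a good weight satisfies $\dim\Gamma(X_\chi,L_\chi)\geq\dim\widetilde G$. We do not know whether this is the only restriction for simple groups.

\begin{qst}\label{question}
Let $G$ be simple. Is every dominant weight $\chi$ with $\dim\Gamma(X_\chi,L_\chi)>\dim G$ good?
\end{qst}

For each $G$ only finitely many weights remain to be checked. On the flag varieties of Picard rank one these are among the weights of $\Oh(1)$ and $\Oh(2)$.

\subsection{Parsimony conjecture}\label{secpars}

Let $L$ be an equivariant line bundle over $G/P$, and let $\delta$ be the top Chern number of $J(L)$. In \cite{GK} one considers the subring of $H^*(G,\Z)/\mathrm{torsion}$ generated by the pullbacks of the linking classes, and its index $\mathbf m$ in the top degree. Suppose that $\mathbf m$ is finite and $\delta\neq0$. The conjecture states that every prime factor of $\delta\mathbf m/|Z(G)|$ is the order of a $G$-automorphism of the zero locus of some regular section. For hypersurfaces in projective spaces this follows from \cite{GAL}, as explained in \cite{GK}.

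\begin{proof}[Proof of Theorem~\ref{C}]
Let $G=SO_5(\Co)$, let $X\subset\PP^4$ be the invariant quadric, and let $L=\Oh(4)$. The centre of $G$ is trivial, and $\mathbf m$ is finite by \cite[Section 4.2.2]{GK}. If $x$ is the hyperplane class, then $c(J(L))=(1+3x)^5/(1+2x)$. So $c_3(J(L))=142x^3$ and $\delta=284=4\cdot71$.

Suppose $g\in G$ induces an automorphism of order 71 of the zero locus of a regular section $s$. This locus is irreducible and spans $\PP^4$, so $g$ has order 71 in $G$. Let $\zeta$ be a primitive 71-st root of unity. After conjugating we may assume that $g$ multiplies the homogeneous coordinates by $\zeta^a,\zeta^b,1,\zeta^{-b},\zeta^{-a}$, where $a,b\in\Z/71$ are not both zero, and that $X$ is given by $z_1z_5+z_2z_4+z_3^2=0$. We have $gs=\zeta^cs$ for some $c\in\Z/71$.

At each fixed point of $g$ the 1-jet of $s$ is non-zero, so $\zeta^c$ is an eigenvalue of $g$ on the fibre of $J(L)$. At the first coordinate point the exponents of these eigenvalues form the set
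\[
A=\{4a,\ 3a,\ 3a+b,\ 3a-b\},
\]
and at the last coordinate point they form the set $-A$. So $A$ contains both $c$ and $-c$, which implies that one of
\[
8a,\quad 7a,\quad 6a,\quad 7a\pm b,\quad 6a\pm b,\quad 6a\pm2b
\]
is zero. In other words, $a=0$ or $b=\pm ka$ with $k\in\{3,6,7\}$. By symmetry, $b=0$ or $a=\pm k'b$ with $k'\in\{3,6,7\}$.

It follows that if one of $a,b$ is zero, then so is the other. Hence both are non-zero, and $kk'\equiv\pm1\pmod{71}$. This is impossible because $9\leq kk'\leq49$.
\end{proof}

\begin{rmk}
A similar conjecture for Fano threefolds is made in the introduction to \cite{Kon24}. The double covers of $X$ branched along the surfaces above are the Fano threefolds of \cite[Theorem B(3)]{Kon24}, and the prime 71 occurs in the bound given there. The covering map is the anticanonical map, so an automorphism of order 71 of such a threefold would descend to $X$ and preserve the branch surface. Thus that conjecture is false as well.
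\end{rmk}

\end{document}
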